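\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title{On the Descent of Relative Tractor Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\v Cap, Guo and Wasilewicz showed that, under conditions on the torsion of a parabolic geometry, a basic family of relative tractor bundles descends to local leaf spaces, and that the parallel sections of these bundles are exactly the pullbacks. We give a short proof of this theorem. The structure equation, evaluated on two commuting vector fields, shows that the derivative of a pulled-back tangent vector along a leaf is the torsion. Both parts of the theorem follow from this identity and uniqueness for linear ordinary differential equations. The argument also shows that the torsion condition in the description of parallel sections is necessary.
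\end{abstract}

\subjclass[2020]{58J10, 53C07, 53C15, 58J60}

\maketitle

\section{Introduction}\label{1}

Bernstein--Gelfand--Gelfand (BGG) sequences are a main source of invariant differential operators for parabolic geometries, see \cite{CSS,CD}. Their relative version, due to \v Cap and Sou\v cek \cite{RelBGG}, applies to geometries of type $(G,Q)$ once an intermediate parabolic subgroup $Q\subset P\subset G$ has been chosen. This subgroup determines a distribution $T_\rho M\subset TM$ and a class of vector bundles, the relative tractor bundles, whose sections can be differentiated along $T_\rho M$. If the Cartan curvature vanishes on $T_\rho M\times T_\rho M$, then $T_\rho M$ is involutive, and the relative BGG sequence of such a bundle resolves its sheaf of parallel sections \cite[Theorem~4.11]{RelBGG}. One would therefore like to describe this sheaf on a local leaf space $N$ of $T_\rho M$.

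For a large class of bundles, this was achieved by \v Cap, Guo and Wasilewicz in \cite{CGW}. They consider natural subbundles $T^i_PM\subset TM$ containing $T_\rho M$, whose successive quotients $\cV_iM$ are relative tractor bundles. Their main result \cite[Theorem~3.4]{CGW} characterizes, in terms of the torsion, when $T^i_PM$ descends to $N$. Under a stronger torsion condition, it identifies the parallel sections of $\cV_iM$ with pullbacks from $N$. The proof has three stages. The connection on $\cV_iM$ is first compared with the adjoint tractor connection. It is then expressed through Lie brackets, using a formula for the bracket of adjoint tractor fields. Finally, an argument from the proof of the Frobenius theorem, which normalizes local frames by inverting submatrices of their coefficients, is carried out once for each part of the theorem.

The proof given here replaces these stages by one identity. We fix a single leaf and a single tangent vector $v$ at the corresponding point of $N$. Along the leaf, $v$ defines a section of each quotient $TM/T^j_PM$, and the structure equation says that the derivative of this section is the torsion. For $j=i$, this is a linear differential equation which gives the descent of $T^i_PM$. For $j=i+1$, it says that pullbacks are parallel in $\cV_iM$. No result of \cite{CGW} is used, and neither adjoint tractors, nor adapted frames, nor a bracket criterion for the projectability of distributions are needed.

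The ideas that enter have the following sources. The link between relative tractor connections, torsion and the Bott connection is due to \cite{CGW}, and our identity is the form that the bracket formula \cite[Theorem~3.3]{CGW} takes on projectable vector fields, extended to the full quotients $TM/T^j_PM$. For Legendrean contact structures, an elementary construction of the connection on $TM/T_\rho M$ was given earlier in \cite{W}. Reducing the structure equation modulo the Lie algebra of $P$ is how \v Cap characterizes involutivity of $T_\rho M$ in \cite[Section~2.5]{twistor}. The sections defined by $v$ come from parallel sections of the Bott connection \cite{Bott}, and using parallel transport to decide whether an object descends to a leaf space is classical; see \cite{CN} for a recent use of Bott connections in a related descent problem. What we add is the direct route from the definitions to the theorem, and a converse to its second part.

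Section~\ref{2} contains the definitions. The proof occupies Sections~\ref{3.1} and~\ref{3.2}. In Section~\ref{3.3} we recover the extension to tensorial constructions \cite[Corollary~3.5]{CGW}, and Section~\ref{3.4} comments on examples.

\section{The bundles and their connections}\label{2}

\subsection{Subquotients of the tangent bundle}\label{2.1}
Let $G$ be a semisimple Lie group with parabolic subgroups $Q\subset P$, and let $\fq\subset\fp\subset\fg$ be the Lie algebras, regarded as real. We write $\fg^i$ for the decreasing $P$-invariant filtration of $\fg$ determined by $\fp$, so $\fg^0=\fp$. This is $\fg^{(i,*)}$ in the notation of \cite{CGW}. The unipotent radical $P_+\subset P$ acts trivially on each quotient $\mathbb V_i:=\fg^i/\fg^{i+1}$.

Let $(p\colon\cG\to M,\omega)$ be a Cartan geometry of type $(G,Q)$, see \cite[Section~1.5]{book}. We assume neither regularity nor normality. The Cartan connection identifies $TM$ with $\cG\times_Q(\fg/\fq)$: a tangent vector with lift $X\in T_u\cG$ is represented at $u$ by $\omega(X)+\fq$. The curvature is the horizontal equivariant two-form defined by the structure equation
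\begin{equation}\label{structure}
K(X,Y)=X\cdot\omega(Y)-Y\cdot\omega(X)-\omega([X,Y])+[\omega(X),\omega(Y)]
\end{equation}
for vector fields $X$, $Y$ on $\cG$. Its class modulo $\fq$ represents the \emph{torsion} $\tau\in\Omega^2(M,TM)$.

\begin{Definition}
For $i\leq0$, put $T^i_PM:=\cG\times_Q(\fg^i/\fq)\subset TM$. The smallest of these subbundles, $T_\rho M:=T^0_PM$, is the \emph{relative tangent bundle}. For $i<0$, put
\[
\cV_iM:=\cG\times_Q\mathbb V_i=T^i_PM/T^{i+1}_PM .
\]
\end{Definition}

\subsection{Partial connections}\label{2.2}
Let $\mathbb W$ be any representation of $P$, and put $\cW M:=\cG\times_Q\mathbb W$. A section $\sigma$ of $\cW M$ corresponds to a $Q$-equivariant function $f\colon\cG\to\mathbb W$. If $X\in T_u\cG$ lifts a vector $\xi\in T_\rho M$, then $\omega(X)$ lies in $\fp$ and hence acts on $\mathbb W$. One defines $\nabla_\xi\sigma$ to be the element of $\cW M$ represented at $u$ by
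\begin{equation}\label{nabla}
X\cdot f+\omega(X)\cdot f(u).
\end{equation}
By equivariance of $f$ and $\omega$, this expression vanishes for vertical $X$ and transforms equivariantly with $u$. So $\nabla$ is well defined, and it satisfies the Leibniz rule. If $P_+$ acts trivially on $\mathbb W$, then $\cW M$ is called a \emph{relative tractor bundle}, and \eqref{nabla} is the definition of its \emph{relative tractor connection} in \cite[Section~4.3]{RelBGG}, written in terms of equivariant functions.

We apply \eqref{nabla} to $TM/T^j_PM=\cG\times_Q(\fg/\fg^j)$ for $j\leq 0$. Since $\mathbb V_i$ is a subrepresentation of $\fg/\fg^{i+1}$, the connection on $TM/T^{i+1}_PM$ restricts to the relative tractor connection on the subbundle $\cV_iM$.

\subsection{Local leaf spaces}\label{2.3}
From now on, $T_\rho M$ is involutive. This is equivalent to $\tau(T_\rho M,T_\rho M)\subset T_\rho M$, see \cite[Section~2.5]{twistor}. We fix a \emph{local leaf space with connected fibers}, that is, an open set $U\subset M$ and a surjective submersion $\psi\colon U\to N$ with connected fibers such that $\ker(T\psi)=T_\rho M|_U$. All conditions on $\tau$ below are understood over $U$.

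The map $T\psi$ identifies $(TM/T_\rho M)|_U$ with $\psi^*TN$. We say that $T^i_PM$ \emph{descends} if this identifies $T^i_PM/T_\rho M$ with $\psi^*T^iN$ for a smooth subbundle $T^iN\subset TN$. On a fiber $L$ of $\psi$ we have $TL=T_\rho M|_L$, so \eqref{nabla} defines an ordinary linear connection on $\cW M|_L$.

\section{Descent and parallel sections}\label{3}

\subsection{The derivative of a pulled-back vector}\label{3.1}
Fix $y\in N$ and put $L:=\psi^{-1}(y)$. For $v\in T_yN$ and $j\leq0$, let $\hat v_j$ be the image of the constant section $v$ of $(\psi^*TN)|_L$ in $(TM/T^j_PM)|_L$. Thus
\[
\hat v_j(x)=\eta+T^j_PM\qquad\text{for any $\eta\in T_xM$ with $T_x\psi(\eta)=v$}.
\]

\begin{Proposition}\label{key}
For $x\in L$, $\xi\in T_xL$ and $\eta\in T_xM$ with $T_x\psi(\eta)=v$, we have
\begin{equation}\label{identity}
\nabla_\xi\hat v_j=\tau(\xi,\eta)+T^j_PM .
\end{equation}
\end{Proposition}

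\begin{proof}
Lift $\xi$ and $\eta$ to a point $u\in p^{-1}(x)$. Take local coordinates in which the submersion $\psi\circ p$ is a linear projection, and extend the lifts to constant vector fields $X$ and $Y$. Then $[X,Y]=0$. The field $X$ is tangent to the fibers of $\psi\circ p$, so $\omega(X)$ has values in $\fp\subset\fg^j$. Along $p^{-1}(L)$ the field $Y$ projects to $v$, so there $f:=\omega(Y)+\fg^j$ is the function representing $\hat v_j$. Modulo $\fg^j$, the two middle terms of \eqref{structure} therefore vanish, and at $u$ we are left with
\[
K(X,Y)+\fg^j=X\cdot f+\omega(X)\cdot f(u).
\]
By \eqref{nabla}, this is \eqref{identity}.
\end{proof}

\subsection{The descent theorem}\label{3.2}
Parts (1) and (2) of the following result are \cite[Theorem~3.4]{CGW}.

\begin{Theorem}\label{main}
In the setting of Section~$\ref{2.3}$, the following hold.
\begin{enumerate}
\item For $i\leq0$, the bundle $T^i_PM$ descends if and only if $\tau(T_\rho M,T^i_PM)\subset T^i_PM$.
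\item Let $i<0$. Whenever $T^i_PM$ and $T^{i+1}_PM$ descend, $T\psi$ induces an isomorphism
\begin{equation}\label{iso}
\cV_iM|_U\cong\psi^*\bigl(T^iN/T^{i+1}N\bigr).
\end{equation}
If $\tau(T_\rho M,T^i_PM)\subset T^{i+1}_PM$, then both bundles descend, and the parallel sections of $\cV_iM|_U$ for the relative tractor connection are exactly the pullbacks of smooth sections of $T^iN/T^{i+1}N$.
\item Conversely, if both bundles descend and all these pullbacks are parallel, then $\tau(T_\rho M,T^i_PM)\subset T^{i+1}_PM$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) We use \eqref{identity} with $j=i$, noting that $\hat v_i(x)=0$ if and only if $v\in T_x\psi(T^i_PM)$.

Suppose that $T^i_PM$ descends. Take $\xi\in T_\rho M$ and $\eta\in T^i_PM$ at a point $x\in U$, and put $v:=T_x\psi(\eta)$. Then $\hat v_i$ vanishes on the whole fiber through $x$, so \eqref{identity} gives $\tau(\xi,\eta)\in T^i_PM$.

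Conversely, under the torsion condition each $\tau(\xi,\cdot)$ with $\xi\in T_\rho M$ induces an endomorphism $\bar\tau_\xi$ of the fiber of $TM/T^i_PM$, and \eqref{identity} becomes
\[
\nabla_\xi\hat v_i=\bar\tau_\xi(\hat v_i).
\]
Along any smooth curve in $L$, this is a homogeneous linear ordinary differential equation. As $L$ is connected, $\hat v_i$ vanishes either everywhere or nowhere. Hence the subspace $T^i_yN:=T_x\psi(T^i_PM)$ does not depend on $x\in L$. These subspaces form a smooth subbundle, since for a local section $s$ of $\psi$ they are the fibers of $s^*(T^i_PM/T_\rho M)\subset s^*\psi^*TN=TN$.

(2) and (3) If both bundles descend, we get \eqref{iso} by passing to quotients. In particular, $\cV_iM|_L$ is identified with the trivial bundle $L\times(T^i_yN/T^{i+1}_yN)$. Its constant sections are the $\hat v_{i+1}$ with $v\in T^i_yN$, and these are exactly the restrictions of pullbacks to $L$. So by \eqref{identity} with $j=i+1$, all pullbacks are parallel if and only if $\tau(T_\rho M,T^i_PM)\subset T^{i+1}_PM$. This proves (3).

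Now assume this inclusion. Since $T^{i+1}_PM\subset T^i_PM$, it implies the condition in (1) for both $i$ and $i+1$, so the previous paragraph applies. Constant sections are parallel, so $\nabla$ is the trivial connection on each $\cV_iM|_L$. As the fibers are connected, a section $\sigma$ of $\cV_iM|_U$ is parallel if and only if it is constant on each fiber, that is, the pullback of a section over $N$. The latter is smooth, because it equals $\sigma\circ s$ for any local section $s$ of $\psi$.
\end{proof}

\begin{Remark}
(1) The first sentence of \cite[Theorem~3.4(2)]{CGW} refers to $T^{i+1}N$ and thus presupposes that $T^{i+1}_PM$ descends. We have made this explicit, since it does not follow from the descent of $T^i_PM$ alone; see Section~\ref{3.4}. The description of the parallel sections needs no additional hypothesis.

(2) The proof uses only that $\fg^{i+1}\subset\fg^i$ are $P$-invariant subspaces containing $\fp$. It applies without change to any such pair of subspaces, for any Lie group $G$ with closed subgroups $Q\subset P$.
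\end{Remark}

\subsection{Tensorial constructions}\label{3.3}
Put $\mathbb V:=\bigoplus_{i<0}\mathbb V_i$ and $H:=\prod_{i<0}\mathrm{GL}(\mathbb V_i)$, and let $\lambda\colon P\to H$ be the action. A tensorial construction on the bundles $\cV_iM$ is given by a representation $\mathbb W$ of $H$. This covers sums, duals, tensor products, symmetry types and densities. Since $\lambda$ is trivial on $P_+$, the resulting bundle $\cW M$ is a relative tractor bundle. If all $T^i_PM$ descend, we write $\cW N$ for the bundle associated, via $\mathbb W$, to the principal $H$-bundle of graded frames of $\gr(TN):=\bigoplus_{i<0}T^iN/T^{i+1}N$.

\begin{Corollary}\label{cor}
In the setting of Section~$\ref{2.3}$, let $\mathbb W$ be a representation of $H$.
\begin{enumerate}
\item If $\tau(T_\rho M,T^i_PM)\subset T^i_PM$ for all $i\leq0$, then $T\psi$ induces an isomorphism $\cW M|_U\cong\psi^*\cW N$.
\item If $\tau(T_\rho M,T^i_PM)\subset T^{i+1}_PM$ for all $i<0$, then the parallel sections of $\cW M|_U$ are exactly the pullbacks of smooth sections of $\cW N$.
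\end{enumerate}
\end{Corollary}

\begin{proof}
(1) The isomorphisms \eqref{iso} identify $\cG|_U\times_QH$ with the pullback of the graded frame bundle of $\gr(TN)$. Now pass to associated bundles.

(2) Fix a graded frame at $y\in N$. Comparing it with the frames given by the points of $p^{-1}(L)$ defines a smooth map $h\colon p^{-1}(L)\to H$. For each representation $\mathbb W$, the constant sections of $\cW M|_L$ correspond to the functions $u\mapsto h(u)\cdot w$ with $w\in\mathbb W$. For $\mathbb W=\mathbb V$ they are parallel by Theorem~\ref{main}, which by \eqref{nabla} means that $dh\,h^{-1}+\lambda'\circ\omega=0$ on $p^{-1}(L)$. This identity in the Lie algebra of $H$ makes the constant sections parallel for every $\mathbb W$. We conclude as in the last paragraph of the proof of Theorem~\ref{main}.
\end{proof}

The corollary also applies to the restriction of $\psi$ to any open subset that meets the fibers in connected sets, and such subsets form a basis of the topology of $U$. So in case (2), the sheaf of parallel sections of $\cW M|_U$ is the inverse image under $\psi$ of the sheaf of smooth sections of $\cW N$. This is the sheaf resolved by the relative BGG sequence under the curvature condition recalled in the introduction.

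\subsection{Examples}\label{3.4}
For the Legendrean contact structures and generalized path geometries treated in \cite[Sections~3.4 and~3.5]{CGW}, one has $\fg^{-1}=\fg$. The only basic bundle is then $\cV_{-1}M=TM/T_\rho M$. By Theorem~\ref{main}, its parallel sections are the pullbacks of vector fields on $N$ if and only if $\tau(T_\rho M,TM)\subset T_\rho M$. In \cite{CGW}, this inclusion is deduced for both structures from the form of the harmonic curvature, and we have nothing to add to that step.

Finally, we show that $T^i_PM$ may descend while $T^{i+1}_PM$ does not. Let $G=\mathrm{SL}(4,\mathbb R)$, let $Q$ be the group of upper triangular matrices, and let $P$ be the stabilizer of the flag $\mathbb R\subset\mathbb R^3\subset\mathbb R^4$. Then $\fg^{-2}=\fg$, and the spaces $\fp/\fq\subset\fg^{-1}/\fq\subset\fg/\fq$ have dimensions $1$, $5$ and $6$. Choose $e_1,\dots,e_6\in\fg$ projecting to a basis adapted to this flag. Let $\alpha\in\Omega^1(\mathbb R^6,\fg)$ send the frame
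\[
\partial_1,\quad\partial_2+x^1\partial_6,\quad\partial_3,\quad\partial_4,\quad\partial_5,\quad\partial_6
\]
to $e_1,\dots,e_6$. Then $\omega=\Ad(g^{-1})\circ\alpha+g^{-1}dg$ is a Cartan connection on $\mathbb R^6\times Q$, for which $T_\rho M$ is spanned by $\partial_1$ and $T^{-1}_PM$ by the first five fields. Let $\psi\colon\mathbb R^6\to\mathbb R^5$ forget $x^1$. The bundle $T^{-2}_PM=TM$ descends, but $T^{-1}_PM$ does not, since its image under $T\psi$ varies with $x^1$.

\end{document}
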